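\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{On a problem of Erd\H{o}s and Harzheim about strictly increasing sequences with distinct consecutive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Harzheim asked for the maximum length of a sequence of integers $1 \leq a_1 < \ldots < a_k \leq n$ whose consecutive sums $\sum_{i=u}^{v} a_i$ are all distinct. We construct such sequences of length $n^{3/4-o(1)}$, a power improvement on the known lower bounds of order $\sqrt{n}$. It follows that $\{1,\ldots,N\}$ contains a convex Sidon set of size $N^{3/7-o(1)}$.
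\end{abstract}

\section{Introduction}

A sequence of integers $a = (a_i)_{1 \leq i \leq k}$ has \emph{distinct consecutive sums} if the $\binom{k+1}{2}$ numbers
$$\sum_{i=u}^{v} a_i \qquad (1 \leq u \leq v \leq k)$$
are pairwise different. Suppose that the terms are positive, and let $0 = p_0 < p_1 < \ldots < p_k$ be the partial sums. Then the condition says that $\{p_0,\ldots,p_k\}$ is a \emph{Sidon set}, meaning that no positive difference occurs twice. The sequence $a$ is strictly increasing exactly when this set is \emph{convex}. The following problem of Erd\H{o}s and Harzheim \cite{erdos} asks how far these two properties are compatible. It is recorded by Erd\H{o}s and Graham \cite{erdos-graham} and is number 357 in Bloom's collection \cite{bloom}.

\begin{problem}
\label{main problem}
Let $f(n)$ be the largest $k$ for which there is a sequence of integers $1 \leq a_1 < \ldots < a_k \leq n$ with distinct consecutive sums. How does $f(n)$ grow? In particular, is $f(n) = o(n)$?
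\end{problem}

The natural relaxations of this problem are understood up to constant factors. Without monotonicity, Hegyv\'ari \cite{hegyvari} proved that the maximum length lies between $(\frac13+o(1))n$ and $(\frac23+o(1))n$. If one asks only for many distinct consecutive sums, then Konieczny \cite{konieczny} showed that a typical permutation of $[n]$ has $\Theta(n^2)$ of them. Beker \cite{beker} then answered a question of Erd\H{o}s and Graham by finding strictly increasing sequences in $[n]$ with $\Theta(n^2)$ distinct consecutive sums. His sequences have linear length, and their consecutive sums coincide only $O(n^2)$ times.

Much less is known when the sequence must be increasing and no coincidence is allowed. The available upper bounds on $f(n)$ are linear in $n$; see \cite{hegyvari} and \cite{coppersmith-phillips}. A block of consecutive integers ending at $n$ gives $f(n) \geq (2-o(1))\sqrt{n}$. Other arithmetic progressions give the same order of magnitude, as in the recent work of Hegyv\'ari, Pach and Tang \cite[Section 3]{hpt}, and we have found no lower bound of larger order in the literature. The exponent $\frac12$ is also what a heuristic count suggests. A sequence of $k$ terms of size about $n$ has about $k^2$ consecutive sums in a range of length $kn$. One therefore expects about $k^3/n$ coincidences, and these outnumber the terms once $k$ is much larger than $\sqrt{n}$.

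Our main result shows that the truth is larger by a power of $n$.

\begin{theorem}
\label{main result}
There is a constant $c > 0$ such that, for every integer $n \geq 2$,
$$f(n) \geq \frac{c\, n^{3/4}}{(\log n)^{6}}.$$
\end{theorem}

The theorem concerns the first question in Problem \ref{main problem}; we do not decide whether $f(n) = o(n)$. It has the following consequence for convex Sidon sets. Here the arithmetic progressions above give the exponent $\frac13$, and no Sidon set can do better than $\frac12$.

\begin{corollary}
\label{convex sidon}
For all sufficiently large $N$, there is a convex Sidon set in $[N]$ with at least $N^{3/7}(\log N)^{-4}$ elements.
\end{corollary}

We also obtain a statement about infinite sequences.

\begin{corollary}
\label{infinite version}
There is an infinite sequence of positive integers $a_1 < a_2 < \ldots$ with distinct consecutive sums such that $a_k \leq k^{4/3}(\log k)^{9}$ for infinitely many $k$.
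\end{corollary}

Like Hegyv\'ari's construction, ours rests on the observation of Erd\H{o}s and Tur\'an \cite{erdos-turan} that the parabola $\{(x,x^2)\}$ modulo an odd prime $\ell$ is a Sidon set. Their encoding of the parabola by the integers $2\ell x + [x^2 \bmod \ell]$ is far from convex, so we need a different one. We start from the squares, whose gaps are the odd numbers. If we delete a block of consecutive odd numbers whose sum is close to a multiple of $\ell$, and slightly adjust one neighbouring gap, then the gaps still increase and each partial sum is still congruent to $x^2$, where $x$ is about half the current gap. Such blocks occur roughly once every $\ell^{1/3}$ steps. We time the deletions so that the partial sums grow \emph{linearly} in $x$, in a suitable sense. The leading digits of a difference of two partial sums then determine the corresponding difference of the $x$'s up to $\ell^{1/3+o(1)}$ possibilities, and an extra digit of that size removes the ambiguity. This gives $\ell^{1-o(1)}$ terms of size $\ell^{4/3+o(1)}$.

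The main obstacle is that the blocks we need are missing when $2x/\ell$ is close to a fraction with small denominator. We keep $x$ inside a Cantor-type set which avoids these places, and which has enough additive structure for the leading digits to remain useful.

Theorem \ref{main result} is proved in Section 2. Section 3 contains the proofs of the corollaries, a comment on the exponent $\frac34$ and some questions.

\medskip

\noindent\textbf{Notation.} Each of $X = O(Y)$, $X \ll Y$ and $Y \gg X$ means that $|X| \leq CY$ for an absolute constant $C$, and $X = \Theta(Y)$ means that $X \ll Y \ll X$. Logarithms are natural unless a base is shown. We put $[n] = \{1,\ldots,n\}$, write $[x \bmod r]$ for the least non-negative residue of $x$ modulo $r$, and write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\section{Proof of Theorem \ref{main result}}

Let $\ell$ be an odd prime. A \emph{chain} of length $k$ is a sequence of pairs of integers $(x_i,z_i)_{0 \leq i \leq k}$ such that
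\begin{enumerate}[(i)]
\item $\ell \leq x_0 < x_1 < \ldots < x_k < 2\ell$;
\item $z_i \equiv x_i^2 \pmod{\ell}$ for $0 \leq i \leq k$;
\item $2x_{i-1} < z_i - z_{i-1} < 2x_i$ for $1 \leq i \leq k$.
\end{enumerate}
The \emph{defect set} of the chain is
$$D = \{x_{i_1} - x_{i_2} - x_{i_3} + x_{i_4} \mid 0 \leq i_1,i_2,i_3,i_4 \leq k,\ z_{i_1} - z_{i_2} - z_{i_3} + z_{i_4} = 0\}.$$
Condition (iii) makes the $z_i$ convex, and condition (ii) would make them a Sidon set if $D$ were $\{0\}$. The first lemma shows that non-zero defects can be dealt with by appending one digit.

\begin{lemma}
\label{extra digit}
Suppose that there is a chain of length $k$ with defect set $D$. If $r$ is a positive integer that divides no non-zero element of $D$, then $f(8r\ell) \geq k$.
\end{lemma}

\begin{proof}
Put $y_i = [x_i \bmod r]$ and $p_i = 2rz_i + y_i$ for $0 \leq i \leq k$. For $1 \leq i \leq k$, put $a_i = p_i - p_{i-1}$ and $b_i = z_i - z_{i-1}$. By (i) and (iii), we have $2\ell < b_1 < \ldots < b_k < 4\ell$. Since $|a_i - 2rb_i| < r$, it follows that $0 < a_1 < \ldots < a_k < 8r\ell$.

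The consecutive sums of $a$ are the numbers $p_j - p_i$ with $0 \leq i < j \leq k$. Suppose that $p_j - p_i = p_{j'} - p_{i'}$, where $i < j$ and $i' < j'$. Then
$$2r(z_j - z_i - z_{j'} + z_{i'}) = -(y_j - y_i - y_{j'} + y_{i'}).$$
The right-hand side is less than $2r$ in absolute value, so both sides vanish. Hence $x_j - x_i - x_{j'} + x_{i'}$ belongs to $D$ and is divisible by $r$, so it is zero. Write $w = x_j - x_i = x_{j'} - x_{i'}$, and note that $0 < w < \ell$. By (ii),
$$w(2x_i + w) \equiv z_j - z_i = z_{j'} - z_{i'} \equiv w(2x_{i'} + w) \pmod{\ell}.$$
As $\ell$ is an odd prime, this gives $x_i \equiv x_{i'} \pmod{\ell}$. By (i), we get $i = i'$, and then $j = j'$.
\end{proof}

We therefore look for a long chain with a small defect set. For the rest of this section, $h$ is a sufficiently large even integer and $\ell$ is a prime with $h^3/2600 \leq \ell \leq h^3/1300$, which exists by Bertrand's postulate. We put $R = \ell/h^2$, so that
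\begin{equation}
\label{size of R}
\frac{h}{2600} \leq R \leq \frac{h}{1300}.
\end{equation}

\begin{theorem}
\label{good chain}
There is a chain whose length $k$ and defect set $D$ satisfy
$$k \gg h^3(\log h)^{-\log_2 3} \qquad \text{and} \qquad |D| \ll h(\log h)^{\log_2 20}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main result}, assuming Theorem \ref{good chain}]
Take the chain given by Theorem \ref{good chain}. A non-zero element of $D$ has absolute value less than $2\ell < h^3$, so it has at most two prime factors greater than $h$. Hence one of the first $2|D|+1$ primes greater than $h$, say $r$, divides no non-zero element of $D$. This prime is among the first $h + 2|D| + 1$ primes, so Chebyshev's estimate gives $r \ll h(\log h)^{\beta}$, where $\beta = 1 + \log_2 20$. By Lemma \ref{extra digit}, there is an absolute constant $C$ such that $f(n) \geq k$ whenever $n \geq Ch^4(\log h)^{\beta}$.

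Given a large $n$, let $h$ be the largest even integer satisfying this inequality. Then $h \leq n$ and $h \gg n^{1/4}(\log n)^{-\beta/4}$, so
$$f(n) \gg n^{3/4}(\log n)^{-3\beta/4 - \log_2 3}.$$
Since $3\beta/4 + \log_2 3 = 5.57\ldots < 6$, this proves the theorem for large $n$. The remaining values of $n$ are covered by decreasing $c$.
\end{proof}

We prepare for the proof of Theorem \ref{good chain} with two lemmas. The first provides the steps from which the chain is built. Call a pair of integers $x < x'$ a \emph{link} if there is an integer $b$ such that
\begin{equation}
\label{link}
2x < b < 2x' \qquad \text{and} \qquad b \equiv x'^2 - x^2 \pmod{\ell}.
\end{equation}
If $(x,x')$ is a link and $x' < 2\ell$, then a chain ending at $(x,z)$ can be extended by $(x',z+b)$. The pair $(x,x+1)$ is always a link, with $b = 2x+1$, and we call the corresponding extension a \emph{unit step}. In general, put
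$$v = x' - x - 1, \qquad \Psi(x,x') = v(x+x') = x'^2 - x^2 - (x+x').$$
Substituting $b = x + x' + e$ in (\ref{link}), we see that
\begin{equation}
\label{link criterion}
(x,x') \text{ is a link if and only if } \Psi(x,x') \text{ is within distance } v \text{ of a multiple of } \ell.
\end{equation}

For a positive integer $q$, a \emph{resonance of order $q$} is a real number of the form $s\ell/(2q)$ with $s \in \mathbb{Z}$. An integer is \emph{good} if, for every positive integer $q \leq 2R$, its distance from every resonance of order $q$ is greater than $\ell/(qh)$. Up to an error of $O(h)$ at each end, a good integer can be reached by a link from anywhere to its left.

\begin{lemma}
\label{existence of links}
Let $\xi'$ be a good integer and let $\xi$ be an integer with $\xi < \xi' - h$. Then there is a link $(x,x')$ with $\xi \leq x \leq \xi + h$ and $\xi' \leq x' \leq \xi' + 2h$.
\end{lemma}

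\begin{proof}
By Dirichlet's approximation theorem, there are coprime integers $s,q$ with $1 \leq q \leq h/2$ and
\begin{equation}
\label{dirichlet}
\left|\frac{2\xi'}{\ell} - \frac{s}{q}\right| \leq \frac{2}{qh} \leq \frac{1}{q^2}.
\end{equation}
The first inequality says that $\xi'$ is within distance $\ell/(qh)$ of a resonance of order $q$. As $\xi'$ is good, we must have $q > 2R = 2\ell/h^2$.

We first move the right endpoint alone. Since $s$ and $q$ are coprime, there is an integer $u$ with $0 \leq u < q$ and
$$\left\|\frac{\Psi(\xi,\xi') + h^2}{\ell} + \frac{us}{q}\right\| \leq \frac{1}{2q}.$$
Put $\psi = \Psi(\xi,\xi'+u) = \Psi(\xi,\xi') + 2\xi'u + u(u-1)$. By (\ref{dirichlet}), the distance from $\psi + h^2$ to the nearest multiple of $\ell$ is at most
$$\frac{\ell}{2q} + \frac{\ell u}{q^2} + u^2 \leq \frac{3\ell}{2q} + q^2 \leq \frac{3h^2}{4} + \frac{h^2}{4} = h^2.$$
Thus the interval $[\psi,\psi+2h^2]$ contains a multiple of $\ell$.

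We now move both endpoints together. For $0 \leq t \leq h$, consider $x = \xi + t$ and $x' = \xi' + u + t$. The quantity $v = x' - x - 1$ does not depend on $t$ and is at least $h$, and we have $\Psi(x,x') = \psi + 2vt$. These values form an arithmetic progression with common difference $2v$, which starts at $\psi$ and ends at $\psi + 2vh \geq \psi + 2h^2$. One of them is therefore within distance $v$ of a multiple of $\ell$. By (\ref{link criterion}), the corresponding pair $(x,x')$ is a link, and it lies in the required ranges.
\end{proof}

The second lemma supplies many good integers which behave almost like an arithmetic progression. We avoid the resonances by the familiar nested-interval construction of badly approximable numbers (see, for instance, Schmidt \cite{schmidt}). It is important here that only $O(\log\log h)$ levels are needed, with a binary choice in each interval.

\begin{lemma}
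\label{cantor set}
There are positive integers $d,M$ with $2^d \leq \log h$ and $M \geq \ell/(18\cdot 3^d h)$, and good integers $\xi_0 < \xi_1 < \ldots < \xi_{M-1}$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item The intervals $[\xi_m,\xi_m+9h)$ are pairwise disjoint and contained in $[\ell,2\ell)$.
\item For each integer $\mu$, the expression $\xi_{m_1} - \xi_{m_2} - \xi_{m_3} + \xi_{m_4}$ takes at most $20^d$ values on quadruples of indices with $m_1 - m_2 - m_3 + m_4 = \mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \geq 0$, put
$$W_j = 9^{2^j}, \qquad L_j = hW_j, \qquad Q_j = \sqrt{\frac{\ell}{4L_j}}.$$
Let $d$ be the least index with $W_d > 6R$. Since $h$ is large, we have $d \geq 1$, and hence $W_d = W_{d-1}^2 \leq 36R^2$. By (\ref{size of R}), it follows that $W_d \leq h^2$, so $2^d \leq \log h$. It also follows that $L_d \leq 36hR^2 = 36\ell R/h < \ell/2$. Define the positive integers
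$$B_j = \frac{W_j}{3} \quad (0 \leq j < d), \qquad B_d = \left\lfloor \frac{\ell}{L_d} \right\rfloor, \qquad M = B_0B_1\cdots B_d.$$
Then $L_{j+1} = 3B_jL_j$ for $0 \leq j < d$, and so
$$M = \frac{B_dL_d}{3^dL_0} \geq \frac{\ell}{18 \cdot 3^d h}.$$

We construct \emph{cells} of levels $d,d-1,\ldots,0$. A cell of level $j$ is a half-open interval of length $L_j$ with integer endpoints. The cells of level $d$ are the intervals $[\ell + \delta L_d,\ell + (\delta+1)L_d)$ with $0 \leq \delta < B_d$.

Let $[y,y+L_j)$ be a cell of level $j \geq 1$. Two distinct resonances of orders at most $Q_j$ differ by at least $\ell/(2Q_j^2) = 2L_j$. Hence at most one of them lies in $[y - L_j/6,\ y + 7L_j/6]$. If there is such a resonance and it is smaller than $y + L_j/2$, we keep the last third of the cell. Otherwise we keep the first third. In both cases,
\begin{equation}
\label{separation}
\text{the third we keep is at distance at least } L_j/6 \text{ from all resonances of order at most } Q_j.
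\end{equation}
We then cut this third into $B_{j-1}$ cells of level $j-1$. The process ends with $M$ disjoint cells of level $0$, each of length $L_0 = 9h$. Let $\xi_0 < \ldots < \xi_{M-1}$ be their left endpoints. Property (a) is then immediate.

To see that each $\xi_m$ is good, let $1 \leq q \leq 2R$. By (\ref{size of R}), we have $Q_1^2 = Rh/324 \geq 4R^2$, so $q \leq Q_1$. Let $j$ be the largest element of $[d]$ with $q \leq Q_j$. We claim that $q > 6R/W_j$. For $j = d$, this holds because $6R/W_d < 1$. For $j < d$, it holds because
$$q > Q_{j+1} = \frac{\sqrt{Rh}}{2W_j} \geq \frac{6R}{W_j},$$
again by (\ref{size of R}). Consequently,
$$\frac{\ell}{qh} = \frac{hR}{q} < \frac{hW_j}{6} = \frac{L_j}{6}.$$
Since $\xi_m$ lies in the third that was kept from some cell of level $j$, the required distance from the resonances of order $q$ follows from (\ref{separation}).

It remains to prove (b). Expand each index $0 \leq m < M$ in mixed radix as
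$$m = \sum_{j=0}^{d}\delta_j(m)B_0\cdots B_{j-1}, \qquad 0 \leq \delta_j(m) < B_j.$$
The digit $\delta_j(m)$ gives the position of the cell of level $j$ containing $\xi_m$ among the cells cut from the same third (or among all cells of level $d$, when $j = d$). Therefore
\begin{equation}
\label{expansion}
\xi_m = \ell + \sum_{j=0}^{d}\delta_j(m)L_j + \sum_{j=1}^{d}\varepsilon_j(m)\frac{2L_j}{3},
\end{equation}
where $\varepsilon_j(m) \in \{0,1\}$ records which third was kept at level $j$. Suppose that $m_1 - m_2 - m_3 + m_4 = \mu$, and put
$$\Delta_j = \delta_j(m_1) - \delta_j(m_2) - \delta_j(m_3) + \delta_j(m_4), \qquad E_j = \varepsilon_j(m_1) - \varepsilon_j(m_2) - \varepsilon_j(m_3) + \varepsilon_j(m_4).$$
Then $|\Delta_j| \leq 2B_j - 2$ and $\sum_{j=0}^{d}\Delta_jB_0\cdots B_{j-1} = \mu$. For $j < d$, the values of $\mu,\Delta_0,\ldots,\Delta_{j-1}$ determine $\Delta_j$ modulo $B_j$, which leaves at most four possibilities for $\Delta_j$. The values of $\mu,\Delta_0,\ldots,\Delta_{d-1}$ determine $\Delta_d$ exactly. Each of $E_1,\ldots,E_d$ is an integer between $-2$ and $2$. By (\ref{expansion}), the numbers $\Delta_j$ and $E_j$ determine $\xi_{m_1} - \xi_{m_2} - \xi_{m_3} + \xi_{m_4}$, so this expression takes at most $4^d \cdot 5^d = 20^d$ values.
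\end{proof}

We now build a chain that visits the intervals of Lemma \ref{cantor set} in order. It stays in each of them just long enough for $z$ to keep pace with the index of the interval.

\begin{proof}[Proof of Theorem \ref{good chain}]
Let $d$, $M$ and $\xi_0,\ldots,\xi_{M-1}$ be as in Lemma \ref{cantor set}, and put $\Lambda = 6\ell h$. We construct the chain in stages $m = 0,1,\ldots,M-1$. Every pair $(x,z)$ belonging to stage $m$ will satisfy
\begin{equation}
\label{stage}
\xi_m \leq x \leq \xi_m + 6h, \qquad m\Lambda \leq z < (m+2)\Lambda,
\end{equation}
and the first pair of stage $m$ will satisfy the stronger bounds
\begin{equation}
\label{start of stage}
\xi_m \leq x \leq \xi_m + 2h, \qquad m\Lambda \leq z < (m+1)\Lambda.
\end{equation}
We use repeatedly that each step of a chain increases $z$ by more than $2\ell$ and less than $4\ell$.

Stage $0$ begins with the pair $(\xi_0,[\xi_0^2 \bmod \ell])$, which satisfies (\ref{start of stage}). Suppose that the first pair of stage $m$ has been constructed. If $m = M-1$, we stop. Otherwise, we take unit steps until $z \geq (m+1)\Lambda$ for the first time. This requires at most $\Lambda/(2\ell) = 3h$ steps. If $\xi$ is the value of $x$ at that moment, then property (a) gives
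$$\xi \leq \xi_m + 5h \leq \xi_{m+1} - 4h.$$
Since $\xi_{m+1}$ is good, Lemma \ref{existence of links} provides a link $(x^*,x')$ with
$$\xi \leq x^* \leq \xi + h, \qquad \xi_{m+1} \leq x' \leq \xi_{m+1} + 2h.$$
We take further unit steps until $x = x^*$, which completes stage $m$. We then extend the chain along the link $(x^*,x')$ to obtain the first pair of stage $m+1$.

The bounds on $x$ in (\ref{stage}) for stage $m$, and in (\ref{start of stage}) for stage $m+1$, hold by construction. By property (a), they keep $x$ inside $[\ell,2\ell)$. The first pair of stage $m+1$ comes at most $h+2$ steps after the last pair with $z < (m+1)\Lambda$, so it satisfies
$$(m+1)\Lambda \leq z < (m+1)\Lambda + 4\ell(h+2) \leq (m+2)\Lambda.$$
Since $z$ increases along the chain, the bounds on $z$ hold as well. This completes the construction.

Let $(x_i,z_i)_{0 \leq i \leq k}$ be the resulting chain. We have $z_0 < \Lambda$ and $z_k \geq (M-1)\Lambda$, so
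$$k \geq \frac{(M-2)\Lambda}{4\ell} = \frac{3(M-2)h}{2} \gg \frac{\ell}{3^d} \gg h^3(\log h)^{-\log_2 3}.$$
Here we used that $2^d \leq \log h$ and that $M$ is large when $h$ is large.

Finally, suppose that $z_{i_1} - z_{i_2} - z_{i_3} + z_{i_4} = 0$, and let $m_1,m_2,m_3,m_4$ be the stages of the four pairs. By the bounds on $z$ in (\ref{stage}), the integer $\mu = m_1 - m_2 - m_3 + m_4$ satisfies $|\mu| < 4$. By the bounds on $x$, the integers
$$x_{i_1} - x_{i_2} - x_{i_3} + x_{i_4} \qquad \text{and} \qquad \xi_{m_1} - \xi_{m_2} - \xi_{m_3} + \xi_{m_4}$$
differ by at most $12h$. Applying property (b) for each of the seven possible values of $\mu$, we conclude that
$$|D| \leq 7 \cdot 20^d(24h+1) \ll h(\log h)^{\log_2 20},$$
as required.
\end{proof}

\section{Concluding remarks and open problems}

An initial segment of a sequence with distinct consecutive sums has the same property. Hence Theorem \ref{main result} implies that there is an absolute constant $C$ such that, for every large $k$, some sequence of integers with distinct consecutive sums satisfies
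\begin{equation}
\label{inverse form}
1 \leq a_1 < \ldots < a_k \leq Ck^{4/3}(\log k)^8.
\end{equation}
Both corollaries follow from this form of the theorem.

\begin{proof}[Proof of Corollary \ref{convex sidon}]
Let $k = \lceil N^{3/7}(\log N)^{-4} \rceil$, and let $p_0,\ldots,p_k$ be the partial sums of a sequence as in (\ref{inverse form}). Then $\{1+p_0,\ldots,1+p_k\}$ is a convex Sidon set. Its largest element is at most
$$1 + Ck^{7/3}(\log k)^8 \ll N(\log N)^{-4/3},$$
so it is contained in $[N]$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite version}]
Start with $a_1 = 1$. Suppose that $a_1 < \ldots < a_j$ have been chosen with distinct consecutive sums, and put $T = 1 + a_1 + \ldots + a_j$. Take a sequence $a'_1,\ldots,a'_k$ as in (\ref{inverse form}) and append the terms $Ta'_1,\ldots,Ta'_k$. The extended sequence is strictly increasing.

A block of old terms has sum less than $T$, and a block of new terms has sum equal to a positive multiple of $T$. A block containing terms of both kinds has a sum that exceeds $T$ and is not divisible by $T$. The remainder and the quotient of this sum on division by $T$ determine the first and the last term of the block, respectively. Hence all consecutive sums of the extended sequence are distinct. If $k$ is so large that $\log k \geq CT$, then $a_{j+k} \leq (j+k)^{4/3}(\log(j+k))^9$. Repeating this extension indefinitely gives the required sequence.
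\end{proof}

The exponent $\frac34$ reflects the scarcity of links. By (\ref{link criterion}), if $(x,x')$ is a link with $x' - x - 1 = v \geq 1$, then $x + x'$ is within distance $1$ of a multiple of $\ell/v$. So there are only $O(v)$ such links in $[\ell,2\ell)$. For any $V \geq 1$, a chain therefore uses $O(V^2)$ links with $1 \leq v \leq V$, and it can use at most $\ell/V$ links with $v > V$. Taking $V = \ell^{1/3}$, we see that every chain has only $O(\ell^{2/3})$ steps other than unit steps. In a chain of length $\ell^{1-o(1)}$, the runs of unit steps thus have average length at least $\ell^{1/3-o(1)}$, and in our argument the extra digit has to be as large as a run. This suggests that a larger exponent needs a new ingredient, though it proves nothing about $f(n)$ itself. We do not know which way the following question goes.

\begin{question}
Is $f(n) = n^{1-o(1)}$, or is there a constant $\eta > 0$ such that $f(n) = O(n^{1-\eta})$?
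\end{question}

Theorem \ref{main result} shows that any such $\eta$ is at most $\frac14$.

Corollary \ref{infinite version} controls $a_k$ only for a sparse set of indices, because the successive pieces are built from unrelated primes and have to be kept far apart. One would like a bound that holds for every $k$.

\begin{question}
Are there a constant $\eta > 0$ and an infinite sequence of positive integers $a_1 < a_2 < \ldots$ with distinct consecutive sums such that $a_k = O(k^{2-\eta})$?
\end{question}

The partial sums of such a sequence would form an infinite convex Sidon set whose $k$-th element is $O(k^{3-\eta})$. Without the convexity requirement, Sidon sets of this density were first constructed by Ruzsa \cite{ruzsa}.

\end{document}
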